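\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\xl}{\mathcal{X}_{\rm lens}}
\newcommand{\hn}{\mathcal{H}^{n-1}}
\newcommand{\pc}{P_{\bf c}}
\newcommand{\pa}{\partial}
\newcommand{\cc}{\subset\!\subset}
\newcommand{\cl}{\mathrm{cl}\,}
\newcommand{\ovx}{\overline{x}}
\newcommand{\dv}{\mathrm{div}\,}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The Infinite Double Bubble Theorem via the Wulff Inequality}
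\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49Q20, 49Q05}

\begin{document}

\begin{abstract}
A $(1,2)$-cluster divides $\rn$ into one chamber of finite volume and two of infinite volume. Bronsard and Novack proved that if the two interfaces bounding the finite chamber carry the same weight, then the weighted lens cluster is the only local minimizer of the interfacial energy for $n\leq 7$, and the only one with planar growth for $n\geq 8$. We give a short proof of this theorem, which also removes the assumption that these two weights agree. After a null Lagrangian is subtracted, the Wulff inequality bounds the energy from below, with equality only for the lens. Every local minimizer as above attains the bound, by comparison with a lens sheared onto a nearly flat minimal graph. We use no symmetrization, no uniqueness of blow-downs, and no asymptotic expansion.
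\end{abstract}

\maketitle

\section{Introduction}

In the cluster problem one encloses and separates given volumes in $\rn$ with as little area as possible. In the version that models immiscible fluids, the area of each interface is multiplied by a weight. For two volumes the solution is the standard double bubble. This is due to Foisy-Alfaro-Brock-Hodges-Zimba \cite{FABHZ} in the plane, to Hutchings-Morgan-Ritor\'e-Ros \cite{HMRR} in $\R^3$, to Reichardt \cite{Rei} in all dimensions, and to Lawlor \cite{Law} for general weights.

\medskip

Alama-Bronsard-Vriend \cite{ABV} allowed several chambers to have infinite volume, with minimality understood locally. For one finite and two infinite chambers in the plane, and equal weights, they showed that the only local minimizer is a lens sitting on a line. Novaga-Paolini-Tortorelli \cite{NPT1} obtained further local minimizers as limits of classical clusters. The planar lens has since been studied from the point of view of stability \cite{BCT} and anisotropy \cite{Ben}. In higher dimensions, Bronsard-Novack \cite{BN} proved that the weighted lens is always a local minimizer. Their main theorem is that it is the only one, provided $c_{12}=c_{13}$ and either $n\leq 7$ or the energy has planar growth. Here $c_{12}$ and $c_{13}$ are the weights of the two interfaces of the finite chamber.

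\medskip

The purpose of this paper is to give a simpler proof of these two results of \cite{BN}. Symmetry of the weights plays no role in it, and we obtain the following (Theorems \ref{thm:min} and \ref{thm:unique}):

\begin{center}
For all weights satisfying the strict triangle inequality, the weighted lens is locally minimizing. Up to rigid motions and dilations, there is no other locally minimizing $(1,2)$-cluster if $n\leq 7$, and no other one with planar growth if $n\geq 8$.
\end{center}

\noindent The external inputs are classical: the Wulff inequality, the basic theory of perimeter minimizers, and the Schauder theory of the Laplacian. We know of no earlier proof of uniqueness for $c_{12}\neq c_{13}$ and $n\geq 3$.

\medskip

Section \ref{sec:results} states the theorems and compares the argument with earlier work. Section \ref{sec:prelim} records the classical inputs and introduces a renormalized energy. Section \ref{sec:prop} proves the two facts about local minimizers that we need, and Section \ref{sec:proof} completes the proofs.

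\section{Results}\label{sec:results}

\subsection{$(1,2)$-clusters}
The setting is that of \cite{ABV,BN}. Sets that differ by a Lebesgue null set are identified. We fix weights ${\bf c}=\{c_{12},c_{13},c_{23}\}$ with
\begin{equation}\tag{$\triangle$}\label{eq:tri}
c_{12}<c_{13}+c_{23}\,,\qquad c_{13}<c_{12}+c_{23}\,,\qquad c_{23}<c_{12}+c_{13}\,.
\end{equation}
Equivalently, $c_{jk}=c_j+c_k$ for some $c_1,c_2,c_3>0$. In particular the weights are positive.

\begin{definition}[Clusters and their energy]
A {\it $(1,2)$-cluster} is a partition $\X=\{\X(j)\}_{j=1}^3$ of $\rn$ into sets of locally finite perimeter with $0<|\X(1)|<\infty$ and $|\X(2)|=|\X(3)|=\infty$. Its {\it interfaces} are $\X(j,k)=\pa^*\X(j)\cap\pa^*\X(k)$, and its energy in a Borel set $B$ is
\[
\pc(\X;B)=\sum_{j<k}c_{jk}\,\hn(\X(j,k)\cap B)\,.
\]
\end{definition}

\begin{definition}[Local minimality and planar growth]
A $(1,2)$-cluster $\X$ is {\it $\bf c$-locally minimizing} if $\pc(\X;B_r)\leq\pc(\Y;B_r)$ whenever $r>0$ and $\Y$ is a $(1,2)$-cluster with $|\Y(1)|=|\X(1)|$ and $\X(j)\Delta\Y(j)\cc B_r$ for all $j$. It has {\it planar growth} if $r^{1-n}\pc(\X;B_r)\to c_{23}\,\omega_{n-1}$ as $r\to\infty$.
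\end{definition}

\subsection{Statements}

\begin{definition}[Weighted lens cluster]\label{def:lens}
For $n\geq2$, the chamber $L=\xl(1)$ of the {\it standard weighted lens cluster} $\xl$ has volume one. It is bounded by two spherical caps, one on each side of $\{x_n=0\}$, whose common boundary is a sphere in $\{x_n=0\}$ centered at the origin. The other chambers are $\xl(2)=\{x_n>0\}\setminus L$ and $\xl(3)=\{x_n<0\}\setminus L$. Along that sphere, the angles $\theta_j\in(0,\pi)$ of the chambers $\xl(j)$ satisfy
\begin{equation}\label{eq:angles}
\theta_1+\theta_2+\theta_3=2\pi\,,\qquad \frac{\sin\theta_1}{c_{23}}=\frac{\sin\theta_2}{c_{13}}=\frac{\sin\theta_3}{c_{12}}\,.
\end{equation}
For $n=1$, $\xl$ consists of a unit interval between two half-lines.
\end{definition}

\begin{theorem}[Minimality of the lens]\label{thm:min}
If $n\geq 1$ and \eqref{eq:tri} holds, then $\xl$ is $\bf c$-locally minimizing.
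\end{theorem}

\begin{theorem}[Uniqueness of the lens]\label{thm:unique}
Assume \eqref{eq:tri}, and let $\X$ be a $\bf c$-locally minimizing $(1,2)$-cluster in $\rn$ with $|\X(1)|=1$. If $1\leq n\leq 7$, or if $n\geq8$ and $\X$ has planar growth, then $\X=\xl$ up to a rigid motion.
\end{theorem}

\noindent Theorem \ref{thm:min} is \cite[Theorem 2.8]{BN}, and the case $c_{12}=c_{13}$ of Theorem \ref{thm:unique} is \cite[Theorem 2.9]{BN}. Other values of $|\X(1)|$ follow by scaling.

\begin{remark}[The growth assumption]
The hypotheses on dimension and growth serve only to show that one blow-down of $\X(3)$ is a halfspace. They cannot be dropped. For equal weights there are other local minimizers when $n=8$ \cite{NPT2,BNNS}, when $8\leq n\leq 2700$ \cite{BNNS}, and for every even $n\geq8$ \cite{NNS}.
\end{remark}

\subsection{Discussion}
The uniqueness proof in \cite{BN} has two parts. First, an exterior monotonicity formula, uniqueness of the tangent plane at infinity \cite{MN}, and an asymptotic expansion \cite{Sch,MN} show that $\X(2,3)$ approaches a hyperplane quickly. Dimensions two and three need additional arguments. Second, a Steiner inequality for clusters, the solution of the liquid drop problem, and a rigidity theorem for Steiner symmetrization \cite{BCF} identify the cluster. Minimality of the lens for general weights is deduced there from Lawlor's double bubble theorem.

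\medskip

We replace the second part, and the proof of minimality, by one application of the Wulff inequality. The lens is a dilate of the intersection $K$ of two balls of radii $c_{12}$ and $c_{13}$ whose centers are $c_{23}$ apart. Subtracting from $\pc$ a multiple of the flux of $e_n$ through each infinite chamber leaves a nonnegative energy $\G$. This energy dominates the anisotropic perimeter of $\X(1)$ with Wulff shape $K$, so the lens is its unique minimizer.

\medskip

The first part turns out to be unnecessary. It is enough that $\X(2,3)$ be nearly flat along one sequence of large scales. At each such scale we span its boundary by a minimal graph, shear the lens onto that graph, and use the normal of the graph in place of $e_n$. The flux terms then cancel exactly, so there is no gluing error to estimate and no rate of decay is needed. In the limit, $\G(\X)\leq\G(\xl)$.

\medskip

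Several ingredients are borrowed. Attaching a divergence-free field to each chamber is the paired calibration method of Lawlor-Morgan \cite{LM}, and the calibration of a minimal graph by its normal is classical. Kreutz-Schmidt \cite{KS} reduce the problem of a drop on a rigid plane to the Wulff inequality in a similar way; see also \cite{Kho}. The description of a particle on an interface by two displaced Wulff shapes is familiar in materials science \cite{CH}. Lemma \ref{lem:bdd} is the usual density argument, as in \cite[Lemma 4.1]{BN}, and the use of a blow-down also follows \cite{BN}. No result of \cite{BN} is assumed.

\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{Notation}
We assume $n\geq2$ until the last paragraph of the paper. Points are written $x=(\ovx,x_n)$. The open balls of radius $r$ about the origin in $\rn$ and $\R^{n-1}$ are $B_r$ and $B_r^{n-1}$, and $\omega_k$ is the volume of the unit ball of $\R^k$. As in \cite{Mag}, $P(E;B)$, $\pa^*E$, $\nu_E$ and $E^{(1)}$ denote the perimeter, reduced boundary, outer normal and points of density one of $E$. By $\pa E$ we mean the support of $\nabla\mathbf 1_E$. Surface integrals are taken with respect to $\hn$.

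\medskip

Up to $\hn$-null sets, $\pa^*\X(j)$ is the disjoint union of the two interfaces of $\X(j)$, and $\nu_{\X(j)}=-\nu_{\X(k)}$ on $\X(j,k)$ \cite[Theorem 4.17]{AFP}. In particular,
\begin{equation}\label{eq:sum}
\pc(\X;B)=c_1P(\X(1);B)+c_2P(\X(2);B)+c_3P(\X(3);B)\,.
\end{equation}

\subsection{Preliminaries}

\begin{theorem}[Wulff inequality \cite{Tay,FM}]\label{thm:wulff}
Let $K\subset\rn$ be a bounded open convex set containing $0$, let $h_K(\nu)=\sup_{x\in K}x\cdot\nu$, and let $K_1=|K|^{-1/n}K$. If $E$ has finite perimeter and $|E|=1$, then
\[
\int_{\pa^*E}h_K(\nu_E)\geq\int_{\pa^*K_1}h_K(\nu_{K_1})\,,
\]
with equality only if $E$ is a translate of $K_1$.
\end{theorem}

A set $F$ is a {\it perimeter minimizer} in an open set $U$ if $P(F;V)\leq P(F';V)$ whenever $V$ is open and $F\Delta F'\cc V\cc U$.

\begin{theorem}[Perimeter minimizers]\label{thm:classical}
Let $U_k$ be open sets increasing to $U$, and let $F_k$ be a perimeter minimizer in $U_k$.
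\begin{enumerate}[label=(\roman*)]
\item A subsequence converges in $L^1_{\rm loc}(U)$ to a perimeter minimizer $F$ in $U$. Along it, if $x_k\in\pa F_k$ and $x_k\to x\in U$, then $x\in\pa F$.
\item Suppose that $F_k\to F=\{x_n<t\}$ in $L^1_{\rm loc}(U)$. On each compact subset of $U\setminus\{x_n=t\}$, $F_k$ agrees with $F$ for large $k$. If $\Omega\times I\cc U$ is open and $I$ is an interval containing $t$, then for large $k$ the set $F_k$ agrees in $\Omega\times I$ with $\{x_n<u_k(\ovx)\}$, where $u_k\to t$ in $C^3(\Omega)$.
\item A perimeter minimizer $F$ in $\rn$ with $\pa F\neq\varnothing$ is a halfspace if $n\leq7$, or if $P(F;B_r)\leq\omega_{n-1}r^{n-1}$ for all $r>0$.
\end{enumerate}
\end{theorem}

\noindent Item (i) is the compactness theorem \cite[Chapter 21]{Mag}. Item (ii) combines the density estimates, De Giorgi's regularity theorem, and interior Schauder estimates \cite[Chapters 21, 26, 27]{Mag}. The first case of (iii) is the consequence \cite[Theorem 17.3]{Giu} of Simons' theorem. The second is the equality case of the monotonicity formula \cite[Chapter 28]{Mag}. Indeed, at $x\in\pa^*F$ the nondecreasing ratio $r^{1-n}P(F;B_r(x))$ starts at $\omega_{n-1}$ and has limit at most $\omega_{n-1}$. So $F$ is a cone with vertex $x$, and it equals its blow-up there.

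\medskip

We next identify the lens as a Wulff shape. By \eqref{eq:tri} there is a nondegenerate triangle with side lengths $c_{12}$, $c_{13}$, $c_{23}$. Place its vertices at $s_2e_n$, $s_3e_n$ and $\rho e_1$, where $\rho>0$,
\begin{equation}\label{eq:s}
s_3-s_2=c_{23}\,,\qquad \rho^2+s_j^2=c_{1j}^2\quad(j=2,3)\,.
\end{equation}
Then $|s_j|<c_{1j}$, so the origin belongs to the convex set
\[
K=B_{c_{12}}(s_2e_n)\cap B_{c_{13}}(s_3e_n)\,.
\]

\begin{lemma}[The lens as a Wulff shape]\label{lem:lens}
We have $L=|K|^{-1/n}K$. For $j=2,3$ and every unit vector $\nu$,
\begin{equation}\label{eq:support}
h_K(\nu)\leq c_{1j}+s_j\,e_n\cdot\nu\,.
\end{equation}
If $\nu=\nu_L(x)$ for some $x\in\pa L$ with $x_n\neq0$, then equality holds if and only if $x\in\xl(1,j)$.
\end{lemma}

\begin{proof}
By \eqref{eq:s}, $B_{c_{1j}}(s_je_n)=\{|x|^2-\rho^2<2s_jx_n\}$. Since $s_2<s_3$, the set $K$ agrees with the first ball in $\{x_n\geq0\}$ and with the second in $\{x_n\leq0\}$. It is therefore bounded by two caps meeting along $\{x_n=0,\,|x|=\rho\}$. At $\rho e_1$ the outer normals of the caps point along the sides $\rho e_1-s_je_n$ of the triangle. Hence the upper and lower parts of $K$ have opening angles equal to the angles of the triangle at $s_2e_n$ and $s_3e_n$. It follows that $K$, $\{x_n>0\}\setminus K$ and $\{x_n<0\}\setminus K$ meet at the exterior angles opposite the sides $c_{23}$, $c_{13}$ and $c_{12}$. These satisfy \eqref{eq:angles} by the law of sines. Conversely, \eqref{eq:angles} says that the numbers $\pi-\theta_j$ are the angles of a similar triangle, so it has no other solution. As the angles determine the caps up to a common dilation, $L=|K|^{-1/n}K$.

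For $y\in\cl K$ we have
\[
y\cdot\nu\leq|y-s_je_n|+s_j\,e_n\cdot\nu\leq c_{1j}+s_j\,e_n\cdot\nu\,,
\]
which gives \eqref{eq:support}. If $\nu=\nu_L(x)$ and $y=|K|^{1/n}x$, then $h_K(\nu)=y\cdot\nu$ by convexity. Both inequalities are equalities when $y$ lies on the cap centered at $s_je_n$, and the second is strict when $y$ lies on the other open cap.
\end{proof}

For a $(1,2)$-cluster $\X$, an open set $U$, and a continuous unit vector field $\xi$ on $U$, define the {\it renormalized energy}
\begin{equation}\label{eq:G}
\G_\xi(\X;U)=\sum_{j=2,3}\int_{\X(1,j)\cap U}\big(c_{1j}+s_j\,\xi\cdot\nu_{\X(1)}\big)+c_{23}\int_{\X(2,3)\cap U}\big(1-\xi\cdot\nu_{\X(3)}\big)\,.
\end{equation}
All the integrands are nonnegative. We write $\G(\X)=\G_{e_n}(\X;\rn)\in[0,\infty]$.

\begin{lemma}[Calibration identity]\label{lem:cal}
Let $U$ be a bounded Lipschitz domain, and let $\xi\in C^1(\cl U;\rn)$ satisfy $|\xi|=1$ and $\dv\xi=0$. If the chambers of $\X$ and $\Y$ have the same inner traces on $\pa U$, then
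\[
\pc(\X;U)-\pc(\Y;U)=\G_\xi(\X;U)-\G_\xi(\Y;U)\,.
\]
\end{lemma}

\begin{proof}
Since $c_{23}=s_3-s_2$ and adjacent chambers have opposite normals,
\[
\pc(\X;U)-\G_\xi(\X;U)=\sum_{j=2,3}s_j\int_{\pa^*\X(j)\cap U}\xi\cdot\nu_{\X(j)}=-\sum_{j=2,3}s_j\int_{\pa U}\mathrm{tr}(\mathbf 1_{\X(j)})\,\xi\cdot\nu_U\,.
\]
The second equality is the divergence theorem for $BV$ functions \cite[Section 5.3]{EG}. The right side is the same for $\Y$.
\end{proof}

\section{Properties of $\bf c$-locally minimizing $(1,2)$-clusters}\label{sec:prop}

\begin{lemma}[Boundedness]\label{lem:bdd}
If $\X$ is $\bf c$-locally minimizing, then $\X(1)$ is bounded.
\end{lemma}

\begin{proof}
Set $E=\X(1)$. As $\mathbf 1_E$ is not constant, there are $R_0>0$ and $T\in C_c^\infty(B_{R_0};\rn)$ with $\int_E\dv T\,dx=1$. For small $\tau$, the diffeomorphism $\mathrm{id}+\tau T$ changes $|E|$ by $\tau+\mathrm O(\tau^2)$ and the energy by $\mathrm O(\tau)$. Hence there are $\sigma_0,\Lambda>0$ such that any volume $\sigma\in[0,\sigma_0]$ can be added to $E$ inside $B_{R_0}$ at a cost of at most $\Lambda\sigma$.

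Let $x\in E^{(1)}$ with $|x|>R_0+1$. For $0<r\leq1$ put
\[
m(r)=|E\cap B_r(x)|>0\,,\qquad a_j(r)=\hn(\X(1,j)\cap B_r(x))\,,
\]
and suppose $m(1)\leq\sigma_0$. For almost every $r$, the sphere $\pa B_r(x)$ meets the interfaces in an $\hn$-null set and $m'(r)=\hn(E^{(1)}\cap\pa B_r(x))$. Fix such an $r$ and assume $a_2\geq a_3$; otherwise exchange the indices $2$ and $3$. By \eqref{eq:sum}, transferring $E\cap B_r(x)$ to $\X(2)$ changes the energy by
\[
c_1(m'-a_2-a_3)+c_2(m'-a_2+a_3)\leq c_{12}\,m'-c_1P(E;B_r(x))\,.
\]
After restoring the lost volume inside $B_{R_0}$, minimality gives $c_1P(E;B_r(x))\leq c_{12}m'+\Lambda m$. Adding $c_1m'$ and using the isoperimetric inequality, we find
\[
c_1n\,\omega_n^{1/n}m^{(n-1)/n}\leq c_1P(E\cap B_r(x))\leq Cm'+\Lambda m\,,\qquad C=c_1+\max\{c_{12},c_{13}\}\,.
\]
If also $2\Lambda m(1)^{1/n}\leq c_1n\omega_n^{1/n}$, the last term can be absorbed, and $(m^{1/n})'\geq c_1\omega_n^{1/n}/(2C)$ almost everywhere on $(0,1)$. In every case, then, $m(1)\geq\delta$ for some $\delta>0$ independent of $x$. But $|E\cap B_1(x)|\to0$ as $|x|\to\infty$, because $|E|<\infty$. So $E^{(1)}$ is bounded.
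\end{proof}

\begin{lemma}[Nearly flat minimal graphs at large scales]\label{lem:flat}
Let $\X$ be $\bf c$-locally minimizing, with planar growth if $n\geq8$. After a rotation, there are $r_k\to\infty$ and solutions $v_k\in C^2(\cl B_{r_k}^{n-1})$ of the minimal surface equation such that
\begin{enumerate}[label=(\roman*)]
\item $\sup|\nabla v_k|\to0$ and $\sup|v_k|\leq 3r_k/4$, and
\item on the boundary of $Z_k=B_{r_k}^{n-1}\times(-r_k,r_k)$, the inner and outer traces of $\mathbf 1_{\X(3)}$ both equal $\mathbf 1_{\{x_n<v_k(\ovx)\}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\it Step one}: We take a blow-down. By Lemma \ref{lem:bdd}, $\X(1)\cc B_R$ for some $R$. Outside $\cl B_R$ the energy is $c_{23}P(\X(3);\cdot)$ and variations do not affect $|\X(1)|$, so $\X(3)$ is a perimeter minimizer there. The set $\pa\X(3)$ is unbounded. Otherwise, since the exterior of a ball is connected, $\X(2)$ or $\X(3)$ would have finite volume. Choose $x_k\in\pa\X(3)$ with $r_k=2|x_k|\nearrow\infty$. By Theorem \ref{thm:classical}(i), along a subsequence the sets $F_k=\X(3)/r_k$ converge to a perimeter minimizer $F$ in $\rn\setminus\{0\}$, and $\pa F$ contains a point of norm $1/2$.

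\medskip

\noindent{\it Step two}: We show that $F$ is a halfspace. For $0<s<r$, comparison with $F\setminus(B_r\setminus B_s)$ gives $P(F;B_r\setminus\cl B_s)\leq 2n\omega_nr^{n-1}$. The sets $F\setminus B_s$ thus have bounded perimeter in $B_r$ as $s\to0$, so $F$ has locally finite perimeter in $\rn$. If $F'\Delta F\cc B_r$, comparison with $(F'\setminus B_s)\cup(F\cap B_s)$ gives
\[
P(F;B_r\setminus\cl B_s)\leq P(F';B_r)+n\omega_ns^{n-1}\,.
\]
Letting $s\to0$, we see that $F$ is a perimeter minimizer in $\rn$. If $\X$ has planar growth, then lower semicontinuity and $P(\X(1))<\infty$ yield, for all $r>0$,
\[
P(F;B_r)\leq\liminf_{k\to\infty}r_k^{1-n}P(\X(3);B_{rr_k})=\omega_{n-1}r^{n-1}\,.
\]
Theorem \ref{thm:classical}(iii) therefore applies in all cases. After a rotation, $F=\{x_n<t\}$ with $|t|\leq1/2$.

\medskip

\noindent{\it Step three}: We construct $v_k$. Write $D=B_1^{n-1}$ and apply Theorem \ref{thm:classical}(ii). For large $k$, the set $F_k$ contains a neighborhood of $\cl D\times\{-1\}$ and misses a neighborhood of $\cl D\times\{1\}$. In $\{1/2<|\ovx|<2\}\times(-2,2)$ it is the subgraph of a function $u_k$, with $u_k\to t$ in $C^3$. Fix $\alpha\in(0,1)$ and consider the $C^1$ map
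\[
C^{2,\alpha}(\cl D)\to C^{0,\alpha}(\cl D)\times C^{2,\alpha}(\pa D)\,,\qquad w\mapsto\Big(\dv\frac{\nabla w}{\sqrt{1+|\nabla w|^2}}\,,\ w|_{\pa D}\Big)\,.
\]
Its differential at the constant $t$ is $\varphi\mapsto(\Delta\varphi,\varphi|_{\pa D})$, which is an isomorphism \cite[Theorem 6.14]{GT}. By the inverse function theorem, for large $k$ there are solutions $w_k$ of the minimal surface equation in $D$ with $w_k=u_k$ on $\pa D$ and $w_k\to t$ in $C^{2,\alpha}(\cl D)$. (If $n=2$, $w_k$ is the affine interpolant.) For large $k$, the functions $v_k(\ovx)=r_kw_k(\ovx/r_k)$ satisfy (i) and (ii).
\end{proof}

\section{Proof of Theorems \ref{thm:min} and \ref{thm:unique}}\label{sec:proof}

Both theorems rest on the following inequality, which does not assume any minimality.

\begin{lemma}[Wulff inequality for $(1,2)$-clusters]\label{lem:key}
If $\X$ is a $(1,2)$-cluster with $\X(1)$ bounded and $|\X(1)|=1$, then $\G(\X)\geq\G(\xl)$. Equality holds only if $\X$ is a translate of $\xl$.
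\end{lemma}

\begin{proof}
Discard the last term of \eqref{eq:G}, and apply \eqref{eq:support} and Theorem \ref{thm:wulff}:
\begin{equation}\label{eq:chain}
\G(\X)\geq\int_{\pa^*\X(1)}h_K(\nu_{\X(1)})\geq\int_{\pa^*L}h_K(\nu_L)=\G(\xl)\,.
\end{equation}
The final equality follows from the equality case of \eqref{eq:support} and the fact that $\nu_{\xl(3)}=e_n$ on $\xl(2,3)$.

Suppose that $\G(\X)=\G(\xl)$. By Theorem \ref{thm:wulff} we may translate $\X$ so that $\X(1)=L$. Equality in the first inequality of \eqref{eq:chain} gives $\nu_{\X(3)}=e_n$ almost everywhere on $\X(2,3)$. By Lemma \ref{lem:lens} it also gives $\X(1,j)\subset\xl(1,j)$ for $j=2,3$, up to $\hn$-null sets. Both pairs of interfaces partition $\pa^*L$, so these inclusions are equalities.

Now let $L^-=L\cap\{x_n<0\}$ and $W=\X(3)\cup L^-$. In $\nabla\mathbf 1_W=\nabla\mathbf 1_{\X(3)}+\nabla\mathbf 1_{L^-}$ the two contributions of the lower cap cancel. What remains is
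\[
\nabla\mathbf 1_W=-e_n\,\hn\llcorner\big(\X(2,3)\cup(L\cap\{x_n=0\})\big)\,.
\]
Thus $\mathbf 1_W$ is a nonincreasing function of $x_n$ alone. Since $W\cap L=L^-$, it follows that $W=\{x_n<0\}$. Hence $\X(3)=\xl(3)$, and $\X=\xl$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:min} for $n\geq2$]
Let $\Y$ be a competitor for $\xl$ in $B_r$. Enlarging $r$ does not change the difference of the energies, so we may assume $L\cc B_r$. Outside $B_r$ neither cluster contributes to $\G$. Lemma \ref{lem:cal} with $\xi=e_n$ and Lemma \ref{lem:key} then give
\[
\pc(\Y;B_r)-\pc(\xl;B_r)=\G(\Y)-\G(\xl)\geq0\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique} for $n\geq2$]
Rotate $\X$ and choose $r_k$, $v_k$, $Z_k$ as in Lemma \ref{lem:flat}. By Lemmas \ref{lem:bdd} and \ref{lem:key}, it suffices to prove $\G(\X)\leq\G(\xl)$.

\medskip

\noindent{\it Step one}: We build a competitor. The shear
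\[
\Phi_k(\ovx,x_n)=(\ovx,x_n+v_k(\ovx))
\]
is a volume-preserving diffeomorphism of $B_{r_k}^{n-1}\times\R$. Let $\Y_k$ be the cluster equal to $\Phi_k(\xl)$ in $Z_k$ and to $\X$ outside $Z_k$. For large $k$, both $\X(1)$ and $\Phi_k(L)$ are compactly contained in $Z_k$, since $|v_k|\leq3r_k/4$. Thus $\Y_k(1)=\Phi_k(L)$ has volume one. Inside $Z_k$ and near its boundary, $\Y_k(3)$ is the subgraph of $v_k$. By Lemma \ref{lem:flat}(ii), the inner and outer traces of $\Y_k(j)$ and $\X(j)$ on $\pa Z_k$ all coincide, for each $j$. In particular, neither cluster has energy on $\pa Z_k$ \cite[Section 5.4]{EG}. Testing the minimality of $\X$ in a ball containing $\cl Z_k$ gives
\begin{equation}\label{eq:compare}
\pc(\X;Z_k)\leq\pc(\Y_k;Z_k)\,.
\end{equation}

\medskip

\noindent{\it Step two}: We calibrate and pass to the limit. On $\cl Z_k$ define the unit vector field
\[
\xi_k(x)=\frac{(-\nabla v_k(\ovx),1)}{\sqrt{1+|\nabla v_k(\ovx)|^2}}\,.
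\]
The minimal surface equation says that $\dv\xi_k=0$. So Lemma \ref{lem:cal} turns \eqref{eq:compare} into
\begin{equation}\label{eq:compare2}
\G_{\xi_k}(\X;Z_k)\leq\G_{\xi_k}(\Y_k;Z_k)\,.
\end{equation}
The interface $\Y_k(2,3)\cap Z_k$ lies in the graph of $v_k$, and $\nu_{\Y_k(3)}=\xi_k$ on it. It therefore contributes nothing to the right side of \eqref{eq:compare2}. Only the two sheared caps $\Phi_k(\xl(1,j))$ remain. By Lemma \ref{lem:flat}(i), $\nabla\Phi_k\to\mathrm{Id}$ and $\xi_k\to e_n$ uniformly. The area formula on the two fixed caps then shows that
\[
\G_{\xi_k}(\Y_k;Z_k)\to\sum_{j=2,3}\int_{\xl(1,j)}\big(c_{1j}+s_j\,e_n\cdot\nu_L\big)=\G(\xl)\,.
\]
On the left side of \eqref{eq:compare2} the integrands are nonnegative and the sets $Z_k$ exhaust $\rn$. By Fatou's lemma,
\[
\G(\X)\leq\liminf_{k\to\infty}\G_{\xi_k}(\X;Z_k)\leq\G(\xl)\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:min} and \ref{thm:unique} for $n=1$]
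Here a cluster is a locally finite partition into intervals. Its energy is the length of the corresponding walk on the triangle with vertices $1,2,3$ and side lengths $c_{jk}$. By \eqref{eq:tri}, a walk from $3$ to $2$ that visits $1$ has length at least $c_{13}+c_{12}$, with equality only for $3\to1\to2$. This proves Theorem \ref{thm:min}.

Let $\X$ be locally minimizing, and let $(a,b)$ be an arbitrarily large interval whose endpoints are interior points of $\X(2)$ or $\X(3)$. Gather $\X(1)\cap(a,b)$ into one interval compactly contained in $(a,b)$, and extend the chambers at $a$ and $b$ up to it. This competitor has two interface points in $(a,b)$, so $\pc(\X;(a,b))\leq2\max\{c_{12},c_{13}\}$. Hence $\X$ has finitely many interface points, and its two unbounded intervals belong one each to $\X(2)$ and $\X(3)$. The same competitor now shows that the total energy is at most $c_{12}+c_{13}$. So $\X$ is a lens.
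\end{proof}

\end{document}
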